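# How many Gaussians does a measure on function space need? Sharp rates for Kullback–Leibler approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast mixtures of $N$ Gaussian measures approximate, in Kullback–Leibler divergence, the two basic kinds of non-Gaussian measure on function space. For a conditioned gradient diffusion with a smooth, non-quadratic path potential, the optimal error is $N^{-4+o(1)}$. For a Bayesian posterior with a bounded analytic log-likelihood and prior standard deviations $k^{-s}$, the optimal worst-case exponent is $2s-1$ when $s>1$. When $s<1$ there is in general no algebraic rate.

## 1. Introduction

Let $\mu_0$ be a Gaussian measure on a function space and let $\mu=Z^{-1}e^{-\Phi}\mu_0$. Let $\mathcal M_N$ be the set of mixtures of at most $N$ Gaussian measures, with arbitrary weights, means and covariances. Write $D$ for the Kullback–Leibler divergence and put
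$$\mathcal E_N(\mu)=\inf_{\nu\in\mathcal M_N}D(\nu\|\mu).$$
Pinski, Simpson, Stuart and Weber [1] proposed this minimisation as a way to obtain reliable probabilistic information about conditioned diffusions and Bayesian inverse problems. They proved that minimisers exist. We determine how accurate the minimisers are.

### Previous results

- The accuracy of Gaussian approximations is understood in small-noise and large-data limits, where the target becomes locally Gaussian [2, 3, 4].
- For a fixed target on $\mathbb R^d$, Huix, Korba, Durmus and Moulines [5, Theorem 7] proved $\mathcal E_N\le C_\mu(1+\log N)/N$, following Li and Barron [6]. They assume that $\mu$ is already a continuous Gaussian mixture with a finite $\chi^2$-type constant. Ma, Wu and Yang [7] found sharp bounds for one-dimensional targets that are Gaussian location mixtures.
- On Hilbert space, López-Montero, Álvarez-López and Matabuena [8, Proposition 3] proved Wasserstein density and the rate $N^{-1/2}$ in maximum mean discrepancy. These weak metrics do not control $D$ or total variation.
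- Dimension-independent rates are known for *signed polynomial* approximations of analytic posterior densities [9, 10]. Those approximants are not probability measures.

I know of no earlier algebraic rate for $\mathcal E_N$, and no matching lower bound, for either class of targets in [1].

### Results

Let $\mu_0$ be the Brownian bridge in $\mathbb R^d$ on $[0,1]$, with any endpoints, and let $\Phi(x)=\int_0^1V(x(t))\,dt$. Assume that $V$ is smooth and that, after adding a constant, for some $\eta\in(0,1)$,
$$V\ge1,\qquad |\nabla^kV|\le C_kV^{1-\eta}\quad(k\ge1).\tag{V}$$
This includes all smooth periodic $V$ and all polynomials with positive definite leading part. By Girsanov's formula, bridges of $dX=-\nabla U\,dt+dW$ correspond to $V=\frac12|\nabla U|^2-\frac12\Delta U+\text{const}$. In particular the double well is covered.

**Theorem 1.** Assume (V), and assume that $V$ is not a polynomial of degree at most two. Then, for some $c>0$,
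$$cN^{-4}\le\mathcal E_N(\mu)\le N^{-4+o(1)},\qquad \inf_{\nu\in\mathcal M_N}\|\nu-\mu\|_{TV}=N^{-2+o(1)}.$$

In the excluded case $\mu$ is Gaussian. No convexity or smallness is assumed.

For inverse problems, let $X$ be a separable Banach space. Let $\mu_0$ be the law of $u(\xi)=m_0+\sum_k\xi_k\psi_k$, with independent standard normal $\xi_k$. Call $\Phi:X\to\mathbb R$ *strip-analytic* if it extends to a bounded holomorphic function on $\{u+iv:\|v\|<r_0\}$ for some $r_0>0$.

**Theorem 2.**

(a) If $\|\psi_k\|\le Ck^{-s}$ with $s>1$, and $\Phi$ is strip-analytic, then $\mathcal E_N(\mu)\le N^{-(2s-1)+o(1)}$.

Now let $X=\ell^2$, $m_0=0$ and $\psi_k=k^{-s}e_k$.

(b) If $s>1$, there is a strip-analytic $\Phi$ with $\limsup_N\log\mathcal E_N(\mu)/\log N=-(2s-1)$.

(c) If $1/2<s<1$, there are a strip-analytic $\Phi$ and a constant $C$ with $\mathcal E_N(\mu)\ge(\log N)^{-C}$ for all large $N$.

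Thus the worst-case exponent jumps from $0$ to $1$ as $s$ crosses $1$.

Part (a) covers the Darcy problem $-\nabla\cdot((a_0+e^u)\nabla P)=f_0$ on a bounded domain, with $a_0>0$, $P\in H^1_0$, continuous $u$, and finitely many bounded linear observations of $P$ in Gaussian noise. Indeed $\operatorname{Re}(a_0+e^u)\ge a_0$ when $\|\operatorname{Im}u\|_\infty<\pi/2$, so the Lax–Milgram lemma gives strip-analyticity.

Here is the origin of the exponent 4. On a time interval of length $1/n$, the cubic part of $\Phi$ has size $n^{-5/2}$, and the $n$ squared contributions sum to $n^{-4}$. Conditioning on $n$ grid values would reach this accuracy with exponentially many components. We show that $n^{1+o(1)}$ suffice. The main difficulty is that the weights must be positive.

The theorems concern the optimal error for a fixed target. They make no claim about the cost of finding a minimiser.

## 2. Tools

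Constants $c,C>0$ may depend on the target and on fixed exponents, but not on $N$. We write $L=\log N$ and take $N$ large.

The function $H(g,f)=g\log(g/f)-g+f$ is nonnegative, convex and 1-homogeneous, hence subadditive. Also $H(g,f)\le(g-f)^2/f$. If $\mu=f\mu_0/Z$ and $\nu=g\mu_0/Z'$ are probability measures, then $\int H(g,f)\,d\mu_0=Z'D(\nu\|\mu)+H(Z',Z)$. Consequently
$$\int H(g,f)\,d\mu_0\le\varepsilon\le Z/10\quad\Longrightarrow\quad D(\nu\|\mu)\le2\varepsilon/Z.\tag{1}$$

Write $D=D(\nu\|\mu)$. The inequality $\int(\sqrt{d\nu}-\sqrt{d\mu})^2\le D$ and Cauchy–Schwarz give
$$\Big|\int G\,d(\nu-\mu)\Big|\le2\|G\|_{L^2(\mu)}\sqrt D+\|G\|_\infty D.\tag{2}$$

A *quadratic* is a function in the sum of the Wiener chaoses of $\mu_0$ of orders $0,1,2$. If $P$ is a quadratic and $e^P$ is integrable, then $e^P\mu_0$ is a multiple of a Gaussian measure, as one sees by diagonalising $P$.

We use hypercontractivity in the form $\|G\|_r\le r^{q/2}\|G\|_2$ for $r\ge2$. It holds for polynomials of degree $q$ in independent Gaussians or independent signs.

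The following cubature lemma combines ideas of Carathéodory, Maurey and Stechkin. See [11, 12] for related results.

**Lemma 1.** Let $0<p<1$, let $m$ be a finite positive measure, and let $u_i$ be vectors of norm at most one in a Hilbert space. Suppose
$$A_\theta=\sum_i\alpha_i(\theta)u_i,\qquad c_i=\int|\alpha_i|\,dm,\qquad\sum_ic_i^p\le K^p.$$
For $N\ge8$ there are points $\theta_1,\dots,\theta_N$ and weights $w_j\ge0$ with $\sum w_j\le1+\int dm$ and
$$\Big\|\int A_\theta\,dm-\sum_jw_jA_{\theta_j}\Big\|\le C_pKN^{1/2-1/p}.$$

*Proof.* We may assume $K>0$. Put $n=\lfloor N/4\rfloor-1$. Let $\Pi$ be the orthogonal projection onto the span of the $u_i$ with the $n$ largest $c_i$, and let $R=I-\Pi$. Then $\int\|RA_\theta\|\,dm\le\delta:=Kn^{1-1/p}$.

An integral lies in the closed convex cone generated by its integrand. So there is a finite nonnegative combination $\sum v_jA_j$ of the $A_\theta$ within $\delta/\sqrt n$ of $\int A\,dm$, with $\sum v_j\|RA_j\|<2\delta$ and $\sum v_j\le1+\int dm$. Rescale each $A_j$ by a factor $h_j>0$, and $v_j$ by $1/h_j$, so that $\|RA_j\|\le1$ and $\sum v_j\le2\delta$.

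Minimise
$$\Psi(w)=\Big\|\sum_j(w_j-v_j)RA_j\Big\|^2-2\sum_j(w_j-v_j)^2$$
subject to $w_j\ge0$, $|w_j-v_j|\le2\delta/n$, and $\sum_j(w_j-v_j)(\Pi A_j,1,h_j)=0$. The last condition consists of at most $n+2$ equations.

At a minimiser, let $J$ be the set of indices where both inequalities are strict. Suppose $|J|>2n+4$. The perturbations supported in $J$ that preserve the equations form a space of dimension greater than $|J|/2$. The Gram matrix of $(RA_j)_{j\in J}$ has trace at most $|J|$. Hence $\Psi$ is strictly concave along some such perturbation, a contradiction.

Since $\sum|w_j-v_j|\le4\delta$, at most $2n$ indices have $|w_j-v_j|=2\delta/n$. So $w$ has at most $4n+4\le N$ nonzero entries. Finally, $\Psi(w)\le\Psi(v)=0$ gives $\|\sum(w_j-v_j)A_j\|^2\le16\delta^2/n$. The equation involving $h_j$ preserves the total weight in the original scaling. ∎

## 3. The upper bound in Theorem 1

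### 3.1 Localisation

Fix $p\in(2/5,1/2)$ and put $\kappa=5d+3$. Choose $\delta>0$ so small that, with $\alpha=(1-\delta)/2$,
$$\alpha\ge0.45,\qquad p(1+3\alpha)>1,\qquad\delta(\kappa+4+1/\eta)<\eta.$$
We work on $C^\alpha([0,1];\mathbb R^d)$, which has full measure. Its norm $\|x\|_\alpha$ is the supremum norm plus the Hölder seminorm. Put
$$f=e^{-\Phi}\le1,\qquad n=\lceil L^{1-\delta}\rceil,\qquad\rho=L^\delta,\qquad R=C_1\sqrt L.$$
By Fernique's theorem we can fix $C_1$ so that $\int\exp(20\|x\|_\alpha^2/C_1^2)\,d\mu_0<\infty$. For large $L$ we have $1+Rn^{-\alpha}\le\rho$. By (V), $V^\eta$ is Lipschitz, so $V$ and all its derivatives grow at most polynomially.

Divide $[0,1]$ into $n$ equal *cells* $J$. Write $x_I$ for the average of $x$ over an interval $I$. For $a\in(L^{-2}\mathbb Z^d)^n$ define
$$r_a(x)=\max\Big(\frac{\|x\|_\alpha}R,\ \max_J|x_J-a_J|\Big),\qquad B_a=\{r_a\le1\},$$
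$$\chi_a(x)=c_L\exp\Big(-40L\sum_J|x_J-a_J|^2\Big).$$

For $b\in\{20,40\}$, Poisson summation gives, uniformly in $u$,
$$\sum_{k\in\mathbb Z}e^{-bL(u-k/L^2)^2}=\sqrt{\pi L^3/b}\,\big(1+O(e^{-cL^3})\big).$$
We can therefore choose $c_L$ so that
$$1-e^{-L^2}\le\sum_a\chi_a\le1,\qquad\sum_a\int\chi_ae^{20Lr_a^2}\,d\mu_0\le C2^{nd}=e^{o(L)}.\tag{3}$$

Let $\mathcal A$ be the set of $a$ for which $B_a$ contains a path with $\Phi\le10L$. Such $a$ satisfy $|a_J|\le R+1$, so $|\mathcal A|\le e^{Cn\log L}=N^{o(1)}$.

**Proposition 2.** For each $a\in\mathcal A$ there is a nonnegative combination $g_a$ of at most $N$ exponentials of quadratics such that, uniformly in $a$,
$$g_a\le e^{o(L)+10Lr_a^2}\ \text{ everywhere},\qquad\int_{B_a}\chi_a\frac{(g_a-f)^2}f\,d\mu_0\le N^{1-2/p+o(1)}.$$

We first deduce the upper bound. Put $g=\sum_{a\in\mathcal A}\chi_ag_a$. By (3), $g$ is integrable, so $g\mu_0$ normalises to a mixture of at most $N^{1+o(1)}$ Gaussians. By subadditivity,
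$$H(g,f)\le\sum_{a\in\mathcal A}\chi_aH(g_a,f)+\sum_{a\notin\mathcal A}\chi_af+e^{-L^2}.$$
Outside $B_a$, both $f$ and $H(g_a,f)\le g_a(\log_+g_a+\Phi)+1$ are at most $e^{13Lr_a^2}\le e^{-7L}e^{20Lr_a^2}$. Inside $B_a$ with $a\notin\mathcal A$, we have $f\le e^{-10L}$. Hence
$$\int H(g,f)\,d\mu_0\le N^{1-2/p+o(1)}+N^{-7+o(1)}.$$
Apply (1) and let $p\downarrow2/5$. This gives $\mathcal E_N\le N^{-4+o(1)}$. Pinsker's inequality gives the upper bound in total variation.

The rest of this section proves Proposition 2. Fix $a\in\mathcal A$ and write $r=r_a$, $B=B_a$. No constant below depends on $a$.

### 3.2 Positive representations

A *representation* of a function $W$ on $B$ is an identity
$$W=\text{const}+\int A_\theta\,m(d\theta)+E\quad\text{on }B,$$
with the following properties:

- $m$ is a positive measure;
- each $A_\theta$ is the exponential of a quadratic, and $A_\theta\le e^{b_\theta r^2}$ everywhere, with $b_\theta\ge0$;
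- on $B$ we have $A_\theta=\sum_i\alpha_i(\theta)u_i$, for fixed functions $u_i$ with $\sup_B|u_i|\le1$.

With $c_i=\int|\alpha_i|\,dm$, the *cost* of the representation is
$$\Big(\int e^{2b_\theta}dm\Big)^p+\sum_ic_i^p+\Big(e^{L^2}\sup_B|E|\Big)^p.$$
Let $[W]$ be the infimum of the costs. Then $[tW]=t^p[W]$ for $t>0$. Taking disjoint unions of representations shows that $[\sum W_j]\le\sum[W_j]$ for pointwise convergent series. A bound on $[W]$ does not give a bound on $[-W]$.

Let $\phi$ be the standard normal density. In Lemmas 3 and 4, $\tau$ is a quadratic with $0\le\tau\le r^2/8$.

**Lemma 3.** Let $\ell$ be an affine functional with $|\ell|\le Kr$, where $K\ge1$. If $0\le w(z,t)\le e^{-|t|}$, then
$$\Big[\iint\phi(\ell-z)e^{t\tau}w(z,t)\,dz\,dt\Big]\le CK^{3p}.$$

*Proof.* We have $(\ell-z)^2/2\ge z^2/(4K^2)-r^2/2$. So we may take
$$A=e^{z^2/(4K^2)}\phi(\ell-z)e^{t\tau},\qquad b=\tfrac12+\tfrac{|t|}8,\qquad dm=e^{-z^2/(4K^2)}w\,dz\,dt.$$
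Then $\int e^{2b}dm\le CK$.

Multiply $u\mapsto\phi(u-z)$ by a smooth cutoff at scale $K$, equal to one on $[-K,K]$ and supported in $(-2K,2K)$. Expand the product in a real Fourier series on $[-2K,2K]$. Three integrations by parts show that the $k$-th coefficients have $L^1(dz)$ norm at most $CK^3(1+k)^{-3}$.

Also $e^{t\tau}=\sum_j\frac{(t/8)^j}{j!}(8\tau)^j$. The product expansion therefore has $c_{k,j}\le CK^3(1+k)^{-3}8^{-j}$. The claim follows because $3p>1$. ∎

From now on, $y$ denotes a vector of $d'\le2d$ affine functionals with $|y_i|\le r$, and $\|\cdot\|_{C^\kappa}$ is the norm of $C^\kappa([-2,2]^{d'})$. Put
$$\omega(\zeta)=\frac{2\zeta^2}{1-\zeta^2},\qquad\text{so that}\qquad\omega(\zeta)+2=\int e^{t\zeta-|t|}\,dt\quad(|\operatorname{Re}\zeta|<1).$$
The next lemma makes a function of either sign representable by adding a multiple of $\omega(\tau)$.

**Lemma 4.** Let $\zeta\mapsto G(\cdot,\zeta)\in C^\kappa$ be holomorphic near the strip $|\operatorname{Re}\zeta|\le1$, of polynomial growth in the strip, and real for real $\zeta$. Put
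$$\|G\|_*=\max_\pm\int_{\operatorname{Re}\zeta=\pm1}\|G(\cdot,\zeta)\|_{C^\kappa}\,|\zeta|^{-3}\,|d\zeta|.$$
There is a constant $C_0$ such that, for every $\Gamma\ge C_0(\log L)^3\|G\|_*$,
$$[G(y,\tau)+\Gamma\omega(\tau)]\le C\Gamma^p.$$

*Proof.* Let $\lambda(\zeta)=1-\exp(-L^2/\cos\zeta)$. In the strip, $\operatorname{Re}\cos\zeta\ge ce^{|\operatorname{Im}\zeta|}$, so $|\lambda|\le\min(2,CL^2e^{-|\operatorname{Im}\zeta|})$. On the boundary lines this is at most $C(\log L)^3|\zeta|^{-3}$. On $[-1,1]$ we have $0\le1-\lambda\le e^{-L^2}$.

The real function
$$w(y,t)=\frac1{2\pi i}\int_{\operatorname{Re}\zeta=\sigma}e^{-t\zeta}G(y,\zeta)\lambda(\zeta)\,d\zeta$$
does not depend on $\sigma\in[-1,1]$. Taking $\sigma=\pm1$ gives
$$\|w(\cdot,t)\|_{C^\kappa}\le C(\log L)^3\|G\|_*e^{-|t|}.$$
Fourier inversion gives $G(y,\tau)\lambda(\tau)=\int e^{t\tau}w(y,t)\,dt$ on $B$.

Cut off $w$ in $y$ and expand it in a Fourier series. On $[-1,1]^{d'}$ this gives
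$$w(y,t)=\sum_{j\in\mathbb Z^{d'}}\operatorname{Re}\big(w_j(t)e^{ij\cdot y}\big).$$
Let $\gamma_j$ be proportional to $(1+|j|)^{-\kappa}$, with $\sum\gamma_j=\Gamma$. If $C_0$ is large, then $\sqrt e\,|w_j(t)|\le\gamma_je^{-|t|}$. Since $\int\phi(\ell-z)e^{iz}dz=e^{i\ell-1/2}$, on $B$ we have
$$G(y,\tau)\lambda(\tau)+\Gamma(\omega(\tau)+2)=\sum_j\iint\phi(j\cdot y-z)e^{t\tau}\Big\{\gamma_je^{-|t|}+\sqrt e\operatorname{Re}\big(w_j(t)e^{iz}\big)\Big\}dz\,dt.$$
The expression in braces lies in $[0,2\gamma_je^{-|t|}]$. By Lemma 3, the right side costs at most $C\sum_j\gamma_j^p(1+|j|)^{3p}\le C\Gamma^p$, because $(\kappa-3)p>2d$.

Finally, $|G\lambda|\le C\Gamma$ on $B$. So the remainder $G(1-\lambda)$ is at most $C\Gamma e^{-L^2}$ in absolute value. ∎

### 3.3 Cancelling the added term

We now remove $\omega(\tau)$. The idea is to pass it to higher and higher frequencies, where it becomes cheaper.

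Put $\beta=19/10$ and $\varepsilon=(\log L)^{-4}$. Call $T$ *admissible* if $T=\sum_{k\ge1}k^{-\beta}\ell_k^2$, where the $\ell_k$ are linear functionals with $|\ell_k|\le r$.

**Lemma 5.** If $T$ is admissible, then $[-\omega(\varepsilon T)]\le C$.

*Proof.* For $l\ge0$ put
$$\tau_l=\varepsilon(l+1)^{2/3}\sum_{k>l}k^{-\beta}\ell_k^2,\qquad\Gamma_l=(l+1)^{-\beta-2/3}.$$
Then $\tau_0=\varepsilon T$ and $0\le\tau_l\le C\varepsilon r^2\le r^2/8$. For $l<k$ put
$$\theta=\Big(\frac{l+1}{k+1}\Big)^{2/3},\qquad v=\varepsilon(l+1)^{2/3}k^{-\beta},\qquad G_{lk}(y,\zeta)=\omega(\theta\zeta+vy^2)-\omega(\theta\zeta).$$
On $B$, telescoping gives $\omega(\tau_l)=\sum_{k>l}G_{lk}(\ell_k,\tau_k)$, with nonnegative terms. Multiply by $\Gamma_l$ and sum over $l\ge0$. Since $\Gamma_0=1$, we obtain
$$-\omega(\tau_0)=\sum_{k\ge1}\Big\{\Gamma_k\omega(\tau_k)-\sum_{l<k}\Gamma_lG_{lk}(\ell_k,\tau_k)\Big\}.\tag{4}$$

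We check that Lemma 4 applies to each term. We have
$$1-\theta\ge\frac{2(k-l)}{3(k+1)},\qquad v\le\varepsilon/k,\qquad v\le2\varepsilon\theta.$$
So $9v\le\min(\theta,(1-\theta)/2)$ for large $L$. Let $y$ be complex with $|y|\le3$, and let $|\operatorname{Re}\zeta|\le1$. Every $u$ on the segment from $\theta\zeta$ to $\theta\zeta+vy^2$ satisfies
$$|u|\le\theta(1+|\zeta|),\qquad|1-u^2|\ge\min_\pm|1\pm u|\ge\tfrac14(1-\theta+\theta|\operatorname{Im}\zeta|).$$
Since $\omega'(u)=4u/(1-u^2)^2$, Cauchy's estimates in $y$ give
$$\|G_{lk}(\cdot,\zeta)\|_{C^\kappa}\le\frac{Cv\theta(1+|\zeta|)}{(1-\theta+\theta|\operatorname{Im}\zeta|)^2}.$$
Integrating, separately for $\theta\le1/2$ and $\theta>1/2$, we get $\|G_{lk}\|_*\le Cv\theta/(1-\theta)$. Therefore
$$\sum_{l<k}\Gamma_l\|G_{lk}\|_*\le C\varepsilon\Gamma_k\sum_{l<k}(l+1)^{2/3-\beta}\,\frac{k+1}{k-l}\le C\varepsilon\Gamma_k.$$
For the last step, split the sum at $k/2$ and use $\beta-2/3>1$.

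Since $\varepsilon(\log L)^3\to0$, Lemma 4 shows that the $k$-th term of (4) costs at most $C\Gamma_k^p$. These costs are summable because $p(\beta+2/3)>1$. ∎

**Corollary 6.** For every real $F\in C^\kappa$ and every admissible $T$,
$$[F(y)]+[F(y)T]\le C\big((\log L)^7\|F\|_{C^\kappa}\big)^p.$$

*Proof.* For the first term, apply Lemma 4 with $\tau=0$. For the second, apply it with $\tau=\varepsilon T$ and $G=F(y)\zeta/\varepsilon$. Then cancel $\Gamma\omega(\varepsilon T)$ by Lemma 5. ∎

### 3.4 Representing the potential

Fix a cell $J$. Let $I$ be a dyadic subinterval of $J$ of length $2^{-j}/n$, with halves $I^\pm$. Write $x_{I^\pm}=x_I\pm h_I$. Then
$$|x_I-a_J|\le\rho r,\qquad|h_I|\le\rho2^{-j\alpha}r.$$
By Parseval's identity for the Haar basis,
$$Q_I:=\int_I(x-x_I)^{\otimes2}dt=\sum_{I'\subseteq I\text{ dyadic}}|I'|\,h_{I'}^{\otimes2}.$$
List the $I'$ by generation. The $k$-th has relative length at most $2/k$, and $1+2\alpha\ge\beta$. So for every unit vector $\mathbf e$,
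$$Q_I[\mathbf e,\mathbf e]=4\rho^2|I|\,2^{-2j\alpha}\,T\quad\text{with }T\text{ admissible}.\tag{5}$$

Put $\Phi_I=|I|V(x_I)+\frac12\nabla^2V(x_I):Q_I$ and $\Delta_I=\Phi_{I^+}+\Phi_{I^-}-\Phi_I$. Summing by generation, we have pointwise
$$\int_JV(x)\,dt=\Phi_J+\sum_{I\subseteq J}\Delta_I.$$
Writing $z=x_I$ and $h=h_I$, we find
$$\begin{aligned}\Delta_I={}&\frac{|I|}2\Big\{V(z+h)+V(z-h)-2V(z)-\nabla^2V(z)[h,h]\Big\}\\&+\frac12\sum_\pm\big\{\nabla^2V(z\pm h)-\nabla^2V(z)\big\}:Q_{I^\pm}.\end{aligned}$$

Let $M_J$ be the maximum of $|\nabla^kV|$, for $1\le k\le\kappa+3$, on the ball of radius $4\sqrt d\rho$ about $a_J$. Use the variables $y=\big((z-a_J)/\rho,\ 2^{j\alpha}h/\rho\big)$. By Taylor's formula with integral remainder, the two expressions in braces have $C^\kappa$ norms at most $CM_J\rho^{\kappa+3}2^{-3j\alpha}$ and $CM_J\rho^{\kappa+1}2^{-j\alpha}$, respectively. Polarisation, (5) and Corollary 6 give
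$$[-\Delta_I]\le C\Big((\log L)^7\rho^{\kappa+3}M_Jn^{-1}2^{-j(1+3\alpha)}\Big)^p.$$
The same bound with $j=0$ holds for $[\,|J|V(a_J)-\Phi_J]$.

There are $2^j$ intervals of generation $j$, and $p(1+3\alpha)>1$. Hence, for large $L$,
$$\Big[-\int_JV(x)\,dt\Big]\le K_J^p,\qquad K_J:=\rho^{\kappa+4}M_J/n.$$

Choose $x^*\in B$ with $\Phi(x^*)\le10L$. For $t\in J$ we have $|x^*(t)-a_J|\le\rho$. Since $V^\eta$ is Lipschitz and at least one, (V) gives $M_J\le C\rho^{1/\eta}V(x^*(t))^{1-\eta}$. By Jensen's inequality and the choice of $\delta$,
$$\sum_JK_J\le C\rho^{\kappa+4+1/\eta}L^{1-\eta}=o(L).$$

For each cell take a representation of cost at most $K_J^p+1$, and form the disjoint union. Since $\sum_J(1+K_J)=o(L)$, we obtain on $B$
$$-\Phi=c_*+W+E,\qquad W=\int A_\theta\,dm\ge0,$$
with
$$\int e^{2b_\theta}dm+\sum_i(c_i+c_i^p)+e^{L^2}\sup_B|E|=o(L).\tag{6}$$
Evaluating at $x^*$ shows that $c_*\le1$.

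### 3.5 Proof of Proposition 2

We exponentiate by a Poisson expansion, as in the exact simulation of diffusions [13]. On finite sequences $(\theta_1,\dots,\theta_k)$ put
$$\mathbf m=\sum_{k\ge0}\frac{m^{\otimes k}}{k!},\qquad\mathbf A=\prod_lA_{\theta_l},\qquad\mathbf b=\sum_lb_{\theta_l}.$$
Then $e^W=\int\mathbf A\,d\mathbf m$ on $B$. Each $\mathbf A$ is the exponential of a quadratic, and $\mathbf A\le e^{\mathbf br^2}$. By (6), $\int e^{2\mathbf b}d\mathbf m=e^{o(L)}$. So restricting $\mathbf m$ to $\{\mathbf b\le10L\}$ changes the integral on $B$ by at most $e^{-10L+o(L)}$.

Expand $\mathbf A$ in the monomials $\prod_iu_i^{k_i}$. The coefficient of such a monomial has $L^1(\mathbf m)$ norm at most $\prod_ic_i^{k_i}/k_i!$. The sum of the $p$-th powers of these bounds is
$$\prod_i\sum_{k\ge0}(c_i^k/k!)^p\le\exp\Big(C\sum_i(c_i^p+c_i)\Big)=e^{o(L)}.$$
Here, for $c_i\ge1$, we used $c_i^k/k!\le2^{-k}e^{2c_i}$.

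Apply Lemma 1 to the restricted measure, in the space $L^2(1_B\chi_af\mu_0)$, whose underlying measure has mass at most one. We get a nonnegative $N$-term combination $\hat g$ of the $\mathbf A$ with
$$\|\hat g-e^W\|\le N^{1/2-1/p+o(1)},\qquad\hat g\le e^{o(L)+10Lr^2}\ \text{ everywhere}.$$
Put $g_a=e^{c_*}\hat g$. On $B$,
$$g_a/f-1=e^{-E-W}(\hat g-e^W)+e^{-E}-1.$$
Since $W\ge0$ and $|E|\le Le^{-L^2}$, both claims follow. ∎

## 4. The lower bound in Theorem 1

A mixture of $N$ Gaussians becomes symmetric once its $N$ means are projected out. We show that a suitable reweighting of $\mu$ does not.

**The weight.** Choose a unit vector $\mathbf e$ with $V_3:=\partial_{\mathbf e}^3V\not\equiv0$. The continuous functional $S(x)=\int_0^1V_3(x)\,dt$ is nonzero on a bridge that stays at a suitable point for most of the time. So the signed measure $Se^{-\Phi-\|x\|_{L^2}^2}\mu_0$ is nonzero. It has all exponential moments, so its Laplace transform is not identically zero. Hence there is $y\in L^2$ such that, with
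$$\chi(x)=e^{-\|x-y\|_{L^2}^2},\qquad e^{-\Psi}=\chi e^{-\Phi},$$
we have $b:=\int Se^{-\Psi}d\mu_0\ne0$.

**The test function.** Let $n=KN$, with $K$ a large fixed integer, and let $h=1/n$. Let $\tau_i$ be $\mathbf e$ times the tent function of height $\sqrt h/2$ on $[(i-1)h,ih]$. Put
$$\xi_i(x)=h^{-1/2}\,\mathbf e\cdot\big(2x((i-\tfrac12)h)-x((i-1)h)-x(ih)\big).$$
Under $\mu_0$, the vector $\xi$ is standard normal in $\mathbb R^n$ and independent of $x-\sum\xi_i\tau_i$.

Let $\nu\in\mathcal M_N$. Then $\chi\nu$ is a nonnegative combination of at most $N$ Gaussians, with means $m_l$. Let $\Pi$ be the orthogonal projection of $\mathbb R^n$ onto the orthogonal complement of the vectors $\xi(m_l)$. Every bounded odd function of $\Pi\xi$ has integral zero against $\chi\nu$.

Define
$$G=n^{-1/2}\sum_i\big((\Pi\xi)_i^3-3\Pi_{ii}(\Pi\xi)_i\big),\qquad v_i=\sum_j\Pi_{ij}\tau_j.$$
We have $\int G^2d\mu_0=6n^{-1}\sum_{i,j}\Pi_{ij}^3\le6$. By hypercontractivity, every moment of $G$ under $\mu_0$, and hence under $\mu$, is bounded uniformly in $n$ and $\nu$.

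**Its mean.** Gaussian integration by parts gives
$$\sqrt n\int Ge^{-\Psi}d\mu_0=\sum_i\int\Big(-\partial_{v_i}^3\Psi+3\,\partial_{v_i}^2\Psi\,\partial_{v_i}\Psi-(\partial_{v_i}\Psi)^3\Big)e^{-\Psi}d\mu_0.$$
Since $\|v_i\|_{L^2}\le h$ and the derivatives of $V$ grow polynomially, the last two terms contribute $O(nh^3)=O(h^2)$.

The tents do not overlap, so
$$\sum_i\partial_{v_i}^3\Psi=\sum_jq_j\int V_3(x)|\tau_j|^3dt,\qquad q_j=\sum_i\Pi_{ij}^3.$$
As $I-\Pi$ has rank at most $N$,
$$\sum_j|q_j-1|\le3\sum_j(1-\Pi_{jj})+\sum_{i\ne j}\Pi_{ij}^2\le4N.$$
Also $\int|\tau_j|^3dt=h^{5/2}/32$, and $t\mapsto\int V_3(x(t))e^{-\Psi}d\mu_0$ is continuous. Therefore, uniformly in $\nu$,
$$\int Ge^{-\Psi}d\mu_0=-\frac{h^2}{32}\big(b+o(1)+O(1/K)\big).$$
For large $K$ and $N$ this has absolute value at least $cn^{-2}$.

**Conclusion.** Fix $\epsilon\in(0,1)$ and put $\tilde G=\chi G1_{\{|G|\le n^\epsilon\}}$. By the moment bounds, $|\int\tilde G\,d\mu|\ge cn^{-2}$ for large $N$. By symmetry, $\int\tilde G\,d\nu=0$. Hence $\|\nu-\mu\|_{TV}\ge cn^{-2-\epsilon}$.

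By (2), $cn^{-2}\le C\sqrt D+n^\epsilon D$, so $D(\nu\|\mu)\ge cN^{-4}$. Monotonicity of $\mathcal E_N$ covers small $N$. This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2(a)

Let $\gamma$ be the law of $\xi$. It suffices to approximate in the coordinates $\xi$, because the map $u(\cdot)$ preserves Gaussian mixtures and does not increase $D$.

Let $F=e^{-\Phi}$. Choose $M$ with $|F|\le M$ on the strip and $F\ge1/M$ on $X$. Fix $p\in(1/s,1)$ and put
$$n=\lceil L^p\rceil,\quad J=\lceil L\rceil,\quad\sigma=n^{-s},\quad\pi_k=\min(1,(n/k)^s),\quad\sigma_k=\min(1,(k/n)^s).$$
Then
$$n=o(L),\qquad\sigma L\to0,\qquad k^{-s}\sigma_k=\sigma\pi_k,\qquad\sum\pi_k\le\sum\pi_k^p\le Cn.$$
Call a quantity *negligible* if it is $O(N^{-A})$ for every $A$.

**Step 1: deconvolution.** Let $g,g'$ be independent standard normal sequences, independent of $\xi$. Put $U=\sigma\sum\pi_k|g_k+ig_k'|$. Then $\mathbb Ee^{U/\sigma}\le e^{Cn}$. So $\mathbb EU\to0$, and $\mathbb P(U>r_1)$ is negligible for any fixed $r_1>0$. For small $r_1$ define
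$$F^\flat(u)=\mathbb E\Big[F\Big(u+i\sum_k\sigma_kg_k'\psi_k\Big)1_{\{\sigma\sum\pi_k|g_k'|\le r_1\}}\Big].$$
This function is holomorphic and bounded by $M$ on the strip of half the width. On $X$ it is real by symmetry. Cauchy's estimate gives $F^\flat=F+o(1)$ uniformly on $X$, so $F^\flat\ge1/(2M)$ there.

The law of $g+ig'$ and the event $\{U\le r_1\}$ are invariant under multiplication by $e^{i\theta}$. The mean value property on this event gives, uniformly in $u\in X$,
$$\mathbb EF^\flat\Big(u+\sum_k\sigma_kg_k\psi_k\Big)=F(u)+O(\mathbb P(U>r_1)).\tag{7}$$

**Step 2: a positive estimator using few coordinates.** Put $z_k=\xi_k+\sigma_kg_k$. Let $S$ be an independent random set that contains each $k$ independently with probability $\pi_k$. It is almost surely finite and contains $1,\dots,n$.

Expand $F^\flat(u(z))$ in the variables $(z_k)_{k>n}$ about zero. The Taylor coefficients $t_\alpha$ depend on $z_1,\dots,z_n$. By Cauchy's estimates and polarisation, the $j$-th derivative of $F^\flat$ has norm at most $Mj!C^j$, uniformly on $X$. Hence, for a suitable $C_2$,
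$$|t_\alpha|\le M\frac{|\alpha|!}{\alpha!}\prod_k(C_2k^{-s})^{\alpha_k}.$$
Put $Y=C_2\sigma\sum_{k\in S,\,k>n}|z_k|$. For the same reason, the Taylor remainder after degree $J$ is at most $M\,\mathbb E[Y\mid z]^{J+1}$.

Define
$$\hat w=\sum_{|\alpha|\le J}t_\alpha\prod_{k:\alpha_k>0}\frac{z_k^{\alpha_k}1_{\{k\in S\}}}{\pi_k}.$$
This depends only on $(S,z_S)$, and $\mathbb E[\hat w\mid\xi,z]$ is the Taylor polynomial. Since $k^{-s}/\pi_k=\sigma$ for $k>n$, we have $|\hat w-t_0|\le M\sum_{j=1}^JY^j$. So, for a small constant $y_0\in(0,1)$,
$$w:=\hat w1_{\{Y\le y_0\}}\in[0,2M],\qquad|w-\hat w|\le M(J+1)(Y/y_0)^J.$$
Now $\mathbb Ee^{Y/(C_2\sigma)}\le\prod_k(1+C\pi_k)\le e^{Cn}$. This gives $\|Y\|_{2J+2}\le C\sigma(n+J)=o(1)$. Thus both $w-\hat w$ and the Taylor remainder are negligible in $L^2$. Together with (7), this shows that $F(u(\xi))-\mathbb E[w\mid\xi]$ is negligible in $L^2(\gamma)$.

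**Step 3: cubature.** Let $A_{S,z}$ be the density, with respect to $\gamma$, of the Gaussian conditional law of $\xi$ given $(S,z_S)$. By Bayes' formula, $\mathbb E[w\mid\xi]=\int A_{S,z}(\xi)\,dm$, where $m$ is $w$ times the law of $(S,z_S)$.

Let $h_j$ be the orthonormal Hermite polynomials and let $\rho_k=(1+\sigma_k^2)^{-1/2}$. Mehler's formula reads
$$A_{S,z}(\xi)=\prod_{k\in S}\sum_{j\ge0}\rho_k^j\,h_j(\rho_kz_k)\,h_j(\xi_k).$$
Each $\rho_kz_k$ is standard normal. So, in the tensor Hermite basis, the numbers in Lemma 1 satisfy $c_\alpha\le2M\prod_{k:\alpha_k>0}\pi_k\rho_k^{\alpha_k}$. Using $\sum_{k\le n}\log(n/k)\le n$, we get
$$\sum_\alpha c_\alpha^p\le C\prod_k(1+C\pi_k^p\sigma_k^{-2})\le e^{Cn}=N^{o(1)}.$$
Lemma 1 gives a nonnegative combination of $N$ Gaussian densities within $N^{1/2-1/p+o(1)}$ of $F\circ u$ in $L^2(\gamma)$. Since $F\ge1/M$, (1) yields $\mathcal E_N\le N^{1-2/p+o(1)}$. Let $p\downarrow1/s$. ∎

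## 6. Proof of Theorem 2(b) and (c)

Here $s>1/2$, and the coordinates of $x\in\ell^2$ are $x_k=k^{-s}\xi_k$. Fix an integer $q\ge5$. Constants may depend on $q$, and $n$ is large in terms of $q$.

### 6.1 A random polynomial

We use random signs in the manner of Kahane, Salem and Zygmund. Let $\mathcal I$ be the family of sets with exactly one integer in each block $(jn,(j+1)n]$, $1\le j\le q$. Put
$$M=|\mathcal I|=n^q,\qquad t=n^{-1-qs},\qquad\chi_I=\prod_{i\in I}\sin\xi_i,\qquad a(\nu)=\Big(\int\chi_I\,d\nu\Big)_{I\in\mathcal I}.$$
Call a Gaussian *moderate* if all $qn$ coordinates $\xi_i$ in these blocks have absolute mean and standard deviation at most $n$. Let $\mathcal G_N$ be the set of sub-probability mixtures of at most $N$ moderate Gaussians.

**Lemma 7.** There are signs $\epsilon\in\{\pm1\}^{\mathcal I}$ with the following two properties.

(i) The polynomial $P(x)=n^{-1}\sum_I\epsilon_I\prod_{i\in I}x_i$ satisfies $|e^{-\sum x_k^2}P(x)|\le Cn^{-1/2}$ on $\{\|\operatorname{Im}x\|<1\}$.

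(ii) For all $N\le M$ and $\nu\in\mathcal G_N$,
$$\langle\epsilon,a(\nu)\rangle\le C\sqrt{Nn^3}\,|a(\nu)|+e^{-n/2}.$$

*Proof.* Choose the signs independently and uniformly. Hoeffding's inequality says $\mathbb P(\langle\epsilon,v\rangle>\lambda|v|)\le e^{-\lambda^2/2}$.

For (i), take a union bound over a product of $1/(2q)$-nets of the $q$ unit spheres of $\mathbb R^n$. This set has $e^{Cn}$ points. With probability at least $3/4$, the multilinear form with coefficients $\epsilon_I$ has norm at most $C\sqrt n$. Then $|P(x)|\le Cn^{-1/2}\|x\|^q$ for complex $x$. On the strip, $|e^{-\sum x_k^2}|\le e^{1-\|\operatorname{Re}x\|^2}$, which gives (i).

For (ii), parametrise the $qn$-dimensional marginal of $\nu$ by its weights, means and covariance square roots. There are at most $CNn^2$ parameters, all in $[-n,n]$. The map $a$ is Lipschitz in these parameters, with a constant polynomial in $n$. So $a(\mathcal G_N)$ has an $e^{-n}$-net of size $e^{CNn^3}$. A union bound over these nets and over $N$ gives (ii) with probability at least $3/4$. ∎

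### 6.2 The target

Take a sequence of pairs $(q_l,n_l)$ with disjoint index ranges $(n_l,(q_l+1)n_l]$, such that the bounds in (i) sum to at most $1/2$. With the corresponding polynomials $P_l$, put
$$f=1+e^{-\sum x_k^2}\sum_lP_l,\qquad\Phi=-\log f.$$
Then $\Phi$ is strip-analytic and $1/2\le f\le3/2$. By parity, $\mu=f\mu_0$ is a probability measure.

Fix one pair $(q,n)$ of the sequence. By parity again, only the monomial indexed by $I$ contributes to $a_I(\mu)$. We have $\mathbb E[e^{-b\xi^2}\xi\sin\xi]\asymp1$ for $b\in[0,1]$, and $\prod_k\mathbb Ee^{-x_k^2}>0$. Hence $\epsilon_Ia_I(\mu)\asymp t$, and so
$$\langle\epsilon,a(\mu)\rangle\ge ctM,\qquad|a(\mu)|\le Ct\sqrt M.\tag{8}$$

Let $\nu\in\mathcal M_N$ and $D=D(\nu\|\mu)$. Delete the non-moderate components to obtain $\nu'\in\mathcal G_N$. Each deleted component gives probability at least $0.3$ to the event that $|\xi_i|>n$ for some $i$ in the blocks. By (2), applied to this event, the deleted weight is at most $C(D+e^{-2n})$.

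For a unit vector $u\in\mathbb R^{\mathcal I}$ put $G_u=\sum u_I\chi_I$. The $\chi_I$ are orthogonal under $\mu_0$, so $\|G_u\|_{L^2(\mu)}\le2$. Also $\|G_u\|_\infty\le\sqrt M$. By (2),
$$|a(\nu')-a(\mu)|\le C(\sqrt D+\sqrt MD)+e^{-n}.\tag{9}$$
The constants in (8) and (9) do not depend on the other pairs.

### 6.3 Proof of (b)

Here $tM\le1$. Take $N=n^{q-4}$ and suppose $D\le t^2M/n$. Then the right side of (9) is $o(t\sqrt M)$, so (8) also holds for $\nu'$. Lemma 7(ii) gives
$$ctM\le CtMn^{-1/2}+e^{-n/2},$$
which is false for large $n$. Therefore
$$\mathcal E_{n^{q-4}}(\mu)\ge t^2M/n=n^{-3-q(2s-1)}.$$
Choose $q_l\to\infty$, with $n_l$ increasing fast enough. Then $\limsup\log\mathcal E_N/\log N\ge-(2s-1)$. Part (a) gives equality. ∎

### 6.4 Proof of (c)

Fix $q$ with $q(1-s)\ge4$. Take $q_l=q$ and $n_l=n_0(q+1)^l$, with $n_0$ large. For $n$ in this sequence we have $tM\ge n^3$ and $t\sqrt M\le1$.

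Suppose $(\log N)^q\le n$ and $D\le t^2$. By (8) and (9), $\langle\epsilon,a(\nu')\rangle\ge cn^3$.

Write $\nu'=\sum w_j\nu_j$, and choose unit vectors $u_j$ with $|a(\nu_j)|=\int G_{u_j}d\nu_j$. Conditioning on the $|\sin\xi_i|$ and using hypercontractivity for signs, we get $\|G_{u_j}\|_{L^r(\mu_0)}\le r^{q/2}$. Taking $r=2+\log N$ shows that $G=\max_j|G_{u_j}|$ satisfies $\|G\|_{L^2(\mu)}\le C\sqrt n$. By (2),
$$\sum_jw_j|a(\nu_j)|\le\int G\,d\nu\le C\sqrt n.$$
Now apply Lemma 7(ii) to each single Gaussian $\nu_j$. This gives $\langle\epsilon,a(\nu')\rangle\le Cn^2$, a contradiction.

Thus $\mathcal E_N\ge n^{-2-2qs}$ whenever $n\ge(\log N)^q$ belongs to the sequence. The least such $n$ is at most $C(\log N)^q$, which proves (c). ∎
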